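\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Li-Yau inequality with the Riemannian constant for unbounded Laplacian on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
On graphs satisfying $CDE'(n,0)$, the known Li-Yau inequality gives $\partial_t\log u\geq -n/t$, twice the Riemannian bound. We prove Li-Yau inequalities with the Riemannian constant $n/(2t)$, for all times and with no dependence on the weights, and we show that $n/2$ cannot be lowered below $(n-1)/2$ when $n>8$. This is new also for finite graphs. The Laplacian may be unbounded, the curvature may be negative, and either one of the two hypotheses of Gong, Lin, Liu and Yau, completeness or non-degeneracy of the measure, suffices. As applications, we halve the exponent in their Harnack inequality and the constant in their Cheng eigenvalue estimate.

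\section{Introduction}
On a complete $n$-dimensional manifold of non-negative Ricci curvature, every positive solution of the heat equation obeys the inequality of Li and Yau \cite{LY86},
\begin{equation}\label{eq:LY}
4\frac{|\nabla\sqrt u|^2}{u}-\frac{\partial_tu}{u}\leq\frac n{2t}.
\end{equation}
The constant $n/2$ is the decay exponent of the Euclidean heat kernel. Semigroup proofs for diffusion operators were given in \cite{BL06,BG11}.

For graphs, Bauer, Horn, Lin, Lippner, Mangoubi and Yau \cite{BHLLMY15} introduced the exponential curvature-dimension conditions $CDE$ and $CDE'$ and obtained
\begin{equation}\label{eq:old}
2\frac{\Gamma(\sqrt u)}{u}-\frac{\partial_tu}{u}\leq\frac n{t}.
\end{equation}
Horn, Lin, Liu and Yau \cite{HLLY19} derived \eqref{eq:old} from $CDE'(n,0)$ by the semigroup method. Gong, Lin, Liu and Yau \cite{GLLY19} extended it to unbounded Laplacians and general curvature bounds, assuming that the graph is complete and the measure is non-degenerate. Lin and Liu \cite{LL25} later worked under an ellipticity condition instead.

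For the Laplace-Beltrami operator, $CDE'(n,0)$ is equivalent to the Bakry-\'Emery condition $CD(n,0)$. So $n$ has the same meaning in \eqref{eq:LY} and \eqref{eq:old}, and the right-hand side of \eqref{eq:old} has lost a factor of two. The loss is inherited by the Harnack inequality.

A right-hand side $n/(2t)$ is available on graphs in other frameworks. One is that of logarithmic curvature conditions, which have their own dimension parameter \cite{M18,DKZ21,Z26}. Another is that of a modified nonlinear heat equation under $CD(n,0)$ \cite{M19,RP25}. For the linear equation under $CD(\infty,0)$, Ding, Liu and Zhou \cite{DLZ26} recently proved a Li-Yau estimate whose constants depend on uniform bounds for the weights.

In this paper we recover the constant $n/2$ for the linear heat equation under $CDE'(n,0)$.

\subsection{Setting}
Let $G=(V,E,m,\omega)$ be a connected graph, finite or infinite, in which every vertex has finitely many neighbours. Here $m>0$ is a measure on $V$ and $\omega_{xy}=\omega_{yx}>0$ for $x\sim y$. With $q_{xy}=\omega_{xy}/m(x)$, put
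\begin{align*}
\Delta f(x)&=\sum_{y\sim x}q_{xy}(f(y)-f(x)),\\
\Gamma(f,g)(x)&=\frac12\sum_{y\sim x}q_{xy}(f(y)-f(x))(g(y)-g(x)),
\end{align*}
and $\Gamma(f)=\Gamma(f,f)$. We write $C_0(V)$ for the finitely supported functions, $\|\cdot\|_p$ for the norm of $\ell^p_m$, and $\langle f,g\rangle=\sum_Vfgm$. The Dirichlet form is $Q(f,g)=\sum_V\Gamma(f,g)m$, and its domain $D(Q)$ is the closure of $C_0(V)$ in the form norm. Its semigroup is $P_tf(x)=\sum_yp_t(x,y)f(y)m(y)$.

\begin{definition}
Let $0<n<\infty$ and $K\in\mathbb R$. The graph satisfies $CDE'(n,K)$ if, for every positive function $f$,
\[
\widetilde\Gamma_2(f):=\frac12\Delta\Gamma(f)-\Gamma\Big(f,\frac{\Delta (f^2)}{2f}\Big)\geq\frac1nf^2(\Delta\log f)^2+K\Gamma(f).
\]
\end{definition}

The graph is \emph{complete} if there are $\eta_k\in C_0(V)$ with $0\leq\eta_k\uparrow 1$ and $\Gamma(\eta_k)\leq1/k$. This holds whenever $\Delta$ is bounded. The measure is \emph{non-degenerate} if $\inf_Vm>0$. Both properties are required in the main theorem of \cite{GLLY19}. We assume only
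\begin{equation}\tag{H}
\text{$G$ is complete \emph{or} $m$ is non-degenerate.}
\end{equation}

\subsection{Main results}
Throughout this subsection $u=P_tf$, where $0\leq f\in\ell^p_m$, $p\in[1,\infty]$, $f\neq0$ and $t>0$. A subscript on $\Gamma$ indicates the variable in which it acts.

\begin{theorem}\label{th:main}
Let $G$ satisfy \textup{(H)} and $CDE'(n,-K)$ with $K\geq0$. Then
\begin{equation}\label{eq:main}
\frac{15}8\,\frac{\Gamma(\sqrt u)}u\leq(1+Kt)\Big(\frac{\Delta u}u+\frac n{2t}+\frac{nK}2\Big)-\frac{nK}6,
\end{equation}
and the heat kernel $p_t=p_t(x,y)$ satisfies
\begin{equation}\label{eq:two}
\frac{\Gamma_x(\sqrt{p_t})+\Gamma_y(\sqrt{p_t})}{p_t}\leq(1+Kt)\Big(\frac{\partial_tp_t}{p_t}+\frac n{2t}+\frac{nK}2\Big)-\frac{nK}6.
\end{equation}
In particular, under $CDE'(n,0)$,
\begin{equation}\label{eq:zero}
\frac{15}8\,\frac{\Gamma(\sqrt u)}u-\frac{\partial_tu}u\leq\frac n{2t},
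\qquad
\frac{\Gamma_x(\sqrt{p_t})+\Gamma_y(\sqrt{p_t})}{p_t}-\frac{\partial_tp_t}{p_t}\leq\frac n{2t}.
\end{equation}
\end{theorem}

The factor $1/2$ in front of $n$ is optimal, even if the gradient terms are discarded.

\begin{theorem}\label{th:sharp}
Let $n>8$ and $c<(n-1)/2$. There is a graph with bounded Laplacian and non-degenerate measure which satisfies $CDE'(n,0)$ and on which
\[
\liminf_{t\to\infty}\,t\,\partial_t\log p_t(x,x)<-c\qquad\text{for all }x\in V.
\]
\end{theorem}

The family of inequalities of \cite{GLLY19} also holds under (H) alone.

\begin{theorem}\label{th:family}
Let $G$ satisfy \textup{(H)} and $CDE'(n,-K)$ with $K\in\mathbb R$. If $b>1/2$ and $Kt\geq-b$, then
\[
\frac{\Gamma(\sqrt u)}u\leq\frac12\Big(1+\frac{2Kt}{2b+1}\Big)\frac{\Delta u}u+\frac n2\Big(\frac{b^2}{(2b-1)t}+\frac{K^2t}{2b+1}+K\Big).
\]
\end{theorem}

\begin{remark}
The coefficient $15/8$ in \eqref{eq:zero} cannot be raised above $2$, whatever constant replaces $n/2$. Indeed, $\mathbb Z$ satisfies $CDE'(n,0)$ for some $n$ \cite{BHLLMY15}, and such an inequality would extend by monotone convergence to $u=e^{\xi j+2t(\cosh\xi-1)}$. For this solution $\Gamma(\sqrt u)/u\sim e^\xi/2$ and $\partial_tu/u\sim e^\xi$ as $\xi\to\infty$.

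We do not know whether the coefficient $2$ is always allowed. By the second inequality in \eqref{eq:zero}, it is allowed for the heat kernel in at least one of the two variables at each point $(t,x,y)$. The first inequality in \eqref{eq:zero} is stronger than \eqref{eq:old} exactly where $\partial_tu/u<7n/t$.
\end{remark}

\begin{remark}
One cannot weaken $CDE'(n,0)$ to $CD(n,0)$. A single edge with $\omega_{xy}=m(x)=1$ and $m(y)=1/\epsilon$ satisfies $CD(4,0)$. But $p_t(x,x)=(\epsilon+e^{-(1+\epsilon)t})/(1+\epsilon)$, so $t\,\partial_t\log p_t(x,x)\to-t$ as $\epsilon\to0$.
\end{remark}

We give two applications. In \cite{GLLY19} they appear with the exponent $n$ and the bound $nK/2$, respectively. Let $\varrho(x,z)$ be the infimum of $\sum_{i=1}^k\sqrt{m(x_i)/\omega_{x_{i-1}x_i}}$ over all paths $x=x_0\sim\dots\sim x_k=z$.

\begin{corollary}\label{cor:harnack}
Let $G$ satisfy \textup{(H)} and $CDE'(n,0)$. For $x,z\in V$ and $0<t<s$,
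\[
P_tf(x)\leq P_sf(z)\Big(\frac st\Big)^{n/2}\exp\Big(\frac{64\,\varrho(x,z)^2}{15(s-t)}\Big).
\]
\end{corollary}

\begin{theorem}\label{th:cheng}
If $G$ is complete and satisfies $CDE'(n,-K)$ with $K\geq0$, then the bottom $\lambda^*$ of the $\ell^2_m$-spectrum of $-\Delta$ satisfies $\lambda^*\leq nK/4$.
\end{theorem}

The factor of two in \eqref{eq:old} is lost in the estimate $\Delta\log\sqrt u\leq\Delta\sqrt u/\sqrt u$. To avoid this loss, we write $p_t(x,y)=\langle p_s(\cdot,x),p_{t-s}(\cdot,y)\rangle$ and apply the curvature condition to \emph{both} factors. By the symmetry of $\omega$, all resulting terms are sums over unoriented edges, and one inequality in two real variables takes the place of the chain rule.

The use of time-dependent weights comes from \cite{BG11,HLLY19,GLLY19}. Treating the two factors symmetrically is familiar from entropic interpolation \cite{L17,C19}, which was related to \eqref{eq:LY} for diffusions in \cite{CCG20}. The passage from the kernel to general solutions is the convexity argument of \cite{WZ23}.

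Section 2 proves a semigroup gradient estimate under (H). Section 3 contains the Li-Yau inequalities and their applications. Section 4 proves Theorem \ref{th:sharp}.

\section{Preliminaries}
We use the following standard facts, see \cite{KL12}. The kernel $p_t$ is positive and symmetric, and $P_t$ is a contraction on every $\ell^p_m$. For $f\in C_0(V)$ we have $\partial_tP_tf=\Delta P_tf=P_t\Delta f$ and $Q(P_tf)\leq Q(f)$, and Green's formula $\langle g,\Delta P_tf\rangle=-Q(g,P_tf)$ holds for $g\in D(Q)$. Finally, $p_t$ is the increasing limit of the Dirichlet heat kernels of finite sets exhausting $V$.

Apply Duhamel's formula on these finite sets and pass to the limit. This shows that if $\phi\geq0$ is $C^1$ in time, $S\geq0$ is continuous in time, and $\partial_t\phi\geq\Delta\phi+S$, then
\begin{equation}\label{eq:minimal}
\phi(t_2)\geq P_{t_2-t_1}\phi(t_1)+\int_{t_1}^{t_2}P_{t_2-t}S(t)\,dt.
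\end{equation}

For a positive function $u$, expanding the terms gives
\begin{equation}\label{eq:log}
-u\Delta\log\sqrt u=\Gamma(\sqrt u)-\tfrac12\Delta u+\Theta(u),
\end{equation}
where
\[
\Theta(u)(x)=u(x)\sum_{y\sim x}q_{xy}(r_y-1-\log r_y)\geq0,\qquad r_y=\sqrt{u(y)/u(x)}.
\]
Put $S(u)=\frac2nu(\Delta\log\sqrt u)^2$. If $u>0$ solves the heat equation, then $CDE'(n,-K)$ gives
\begin{equation}\label{eq:bochner}
(\Delta-\partial_t)\Gamma(\sqrt u)=2\widetilde\Gamma_2(\sqrt u)\geq S(u)-2K\Gamma(\sqrt u).
\end{equation}

Hypothesis (H) enters only through the next lemma.

\begin{lemma}\label{lem:unique}
Assume \textup{(H)}. Let $w\geq0$ on $[0,T]\times V$ be Lipschitz in $t$ at each vertex, with $w(0,\cdot)=0$ and $\int_0^T\|w\|_1dt<\infty$. If $\partial_tw\leq\Delta w-cw^2$ for a.e.\ $t$ and some $c>0$, then $w=0$.
\end{lemma}

\begin{proof}
Suppose that $m$ is non-degenerate. The function $W=\int_0^Te^{-t}w\,dt\geq0$ lies in $\ell^1_m$, so it attains its maximum. It also satisfies $\Delta W\geq W$. Hence $W=0$.

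Suppose that $G$ is complete. Let $\eta=\eta_k$ and
\[
\theta(w,\eta)=\frac{\eta^4w}{1+\eta^2w},\qquad\psi=\theta(w,\eta),\qquad H=w+w^2\psi.
\]
Then $\theta$ is non-decreasing in both variables, $\psi\leq\eta^2$, and $\eta^2w^2\leq H$. Writing vertices as subscripts, we claim that
\begin{equation}\label{eq:cut}
(w_y-w_x)(\psi_x-\psi_y)\leq60(\eta_x-\eta_y)^2(H_x+H_y).
\end{equation}
We may assume $w_y\geq w_x$. If $\eta_y\geq\eta_x$, the left side is non-positive. If $\eta_y\leq\eta_x/2$, it is at most $w_y\eta_x^2\leq4(\eta_x-\eta_y)^2H_y$.

In the remaining case $\rho=\eta_x/\eta_y-1\in(0,1)$, and
\[
\psi_x\leq(1+\rho)^4\theta(w_x,\eta_y)\leq(1+15\rho)\theta(w_x,\eta_y).
\]
Put $z=\eta_y^2w_x\leq z'=\eta_y^2w_y$. The left side of \eqref{eq:cut} is at most
\[
\frac{15\rho z(z'-z)}{1+z}-\frac{(z'-z)^2}{(1+z)(1+z')}
\leq\frac{225\rho^2}4\,\frac{z^2(1+z')}{1+z}\leq60\rho^2z'^2.
\]
Since $\rho^2z'^2=(\eta_x-\eta_y)^2\eta_y^2w_y^2$, the claim follows.

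As $\psi$ has finite support, summing \eqref{eq:cut} over the edges gives
\[
\langle\psi,\Delta w\rangle\leq120\langle\Gamma(\eta),H\rangle\leq\frac{120}k\big(\|w\|_1+\langle\psi,w^2\rangle\big).
\]
For $k\geq120/c$ we obtain $\langle\psi,\partial_tw\rangle\leq120\|w\|_1/k$. Integrating in time and keeping one vertex,
\[
m(x)\int_0^{w(t,x)}\theta(r,\eta_k(x))\,dr\leq\frac{120}k\int_0^T\|w\|_1\,dt.
\]
Letting $k\to\infty$ gives $w(t,x)=0$.
\end{proof}

\begin{proposition}\label{pr:grad}
Assume \textup{(H)} and $CDE'(n,-K)$ with $K\in\mathbb R$. Let $0\leq f\in C_0(V)$, $f\neq0$, and $u_t=P_tf$. For $0\leq t_1<t_2$,
\begin{equation}\label{eq:grad}
e^{-2Kt_2}\Gamma(\sqrt{u_{t_2}})+\int_{t_1}^{t_2}e^{-2Kt}P_{t_2-t}S(u_t)\,dt\leq e^{-2Kt_1}P_{t_2-t_1}\Gamma(\sqrt{u_{t_1}}).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and let $g_t=\Gamma(\sqrt{u_t+\epsilon})$. Then $g_0\in C_0(V)$ and $\|g_t\|_1\leq Q(f)/(4\epsilon)$. Choose $M$ such that $u+\epsilon\leq M$ and $|\Delta u|\leq M$ at all times.

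Where $g\geq M$, identity \eqref{eq:log} gives $-(u+\epsilon)\Delta\log\sqrt{u+\epsilon}\geq g/2$. There $S(u+\epsilon)\geq cg^2$ with $c=1/(2nM)$. Thus $S(u+\epsilon)\geq cg^2-cMg$ everywhere, and \eqref{eq:bochner} yields
\[
\partial_tg\leq\Delta g+Cg-cg^2,\qquad C=cM+2|K|.
\]
Consequently $w=(e^{-Ct}g_t-P_tg_0)_+$ satisfies the assumptions of Lemma \ref{lem:unique}, and so $g_t\leq e^{Ct}P_tg_0$.

For a large constant $C'$, the function $\phi=C'P_tg_0-e^{-2Kt}g_t$ is therefore non-negative on $[0,t_2]$. By \eqref{eq:bochner}, $\partial_t\phi\geq\Delta\phi+e^{-2Kt}S(u+\epsilon)$. In \eqref{eq:minimal} the terms containing $C'$ cancel, which leaves \eqref{eq:grad} for $u+\epsilon$. Now let $\epsilon\to0$, using Fatou's lemma on the left and $g_{t_1}\leq\Gamma(\sqrt{u_{t_1}})$ on the right.
\end{proof}

\section{Li-Yau inequality}
Assume (H) and $CDE'(n,-K)$. We begin with two reductions. Replacing $\omega$ by $t\omega$ preserves (H), multiplies $\Delta$, $\Gamma$ and $K$ by $t$, and turns $P_t$ into $P_1$. So we may take $t=1$.

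Next, $(\sqrt r-\sqrt{r'})^2$ is convex and homogeneous of degree one in $(r,r')$. Hence an inequality $\Gamma(\sqrt u)\leq c_1\Delta u+c_2u$ is preserved by positive linear combinations. By local finiteness it is also preserved by pointwise limits. So it suffices to prove Theorems \ref{th:main} and \ref{th:family} for the heat kernel.

Fix $x,y\in V$. For $s\in[0,1]$ write $\tau=1-s$ and
\[
u=p_\tau(\cdot,y),\qquad v=p_s(\cdot,x),\qquad Z=\langle u,v\rangle=p_1(x,y),
\]
where $p_0(\cdot,x)=\delta_x/m(x)$. Define
\begin{align*}
X_1(s)&=Z^{-1}\langle v,\Gamma(\sqrt u)\rangle,&L_1(s)&=-Z^{-1}\langle uv,\Delta\log\sqrt u\rangle,\\
X_2(s)&=Z^{-1}\langle u,\Gamma(\sqrt v)\rangle,&L_2(s)&=-Z^{-1}\langle uv,\Delta\log\sqrt v\rangle,
\end{align*}
and $Y=Z^{-1}\partial_tp_t(x,y)|_{t=1}$. For every $s$ we have
\[
ZY=\langle v,\Delta u\rangle=\langle u,\Delta v\rangle=-Q(u,v).
\]
The quantities to be estimated are $X_1(0)=\Gamma_x(\sqrt{p_1})/p_1$ and $X_2(1)=\Gamma_y(\sqrt{p_1})/p_1$.

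\begin{proposition}\label{pr:bridge}
The functions $X_i$ are bounded. The sums defining $L_i$ converge absolutely for a.e.\ $s$, and $L_i\in L^2(0,1)$. If $\alpha,\beta\geq0$ are Lipschitz with $\alpha(1)=\beta(0)=0$, then
\begin{align}
\alpha(0)X_1(0)&\leq\int_0^1\Big[(2K\alpha-\alpha')X_1-\frac2n\alpha L_1^2\Big]ds,\label{eq:fwd}\\
\beta(1)X_2(1)&\leq\int_0^1\Big[(2K\beta+\beta')X_2-\frac2n\beta L_2^2\Big]ds.\label{eq:bwd}
\end{align}
\end{proposition}

\begin{proof}
Let $0\leq s_1<s_2\leq1$. Take $f=\delta_y/m(y)$, $t_1=1-s_2$ and $t_2=1-s_1$ in \eqref{eq:grad}, apply $P_{s_1}$, and evaluate at $x$. This gives
\[
e^{2Ks_1}X_1(s_1)+\int_{s_1}^{s_2}e^{2Ks}Z^{-1}\langle v,S(u)\rangle\,ds\leq e^{2Ks_2}X_1(s_2).
\]
Since $X_1(1)$ is a finite sum, $X_1$ is bounded and $\langle v,S(u)\rangle$ is integrable. The measure $Z^{-1}uvm$ is a probability measure. So the Cauchy-Schwarz inequality gives absolute convergence of $L_1$ for a.e.\ $s$, together with $Z^{-1}\langle v,S(u)\rangle\geq\frac2nL_1^2$.

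Thus $e^{2Ks}X_1(s)-\frac2n\int_0^se^{2Kr}L_1(r)^2dr$ is non-decreasing. Integrating $e^{-2Ks}\alpha$ against it by parts gives \eqref{eq:fwd}. Exchanging $x$ with $y$ and $s$ with $\tau$ gives \eqref{eq:bwd}.
\end{proof}

By \eqref{eq:log}, for a.e.\ $s$,
\begin{equation}\label{eq:crude}
X_i\leq L_i+Y/2.
\end{equation}
This is the comparison used in \cite{HLLY19,GLLY19}, whereas the chain rule would give $2X_i=L_i+Y/2$. The following lemma is the key step.

\begin{lemma}\label{lem:edge}
Let $\lambda_1,\lambda_2,\sigma_1,\sigma_2\geq0$ satisfy
\begin{equation}\label{eq:cond}
\lambda_1+\lambda_2\leq\sigma_1^2+\sigma_1\sigma_2+\sigma_2^2,\qquad
2\lambda_i\leq\sigma_i^2+(\sigma_1+\sigma_2)^2\quad(i=1,2).
\end{equation}
At every $s\in(0,1)$ where $L_1$ and $L_2$ converge absolutely,
\begin{equation}\label{eq:key}
\sum_{i=1}^2(2\lambda_i-\sigma_i^2)X_i\leq\lambda_1L_1+\lambda_2L_2+(\lambda_1+\lambda_2+\sigma_1\sigma_2)\frac Y2.
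\end{equation}
\end{lemma}

\begin{proof}
For an edge $e=\{z,z'\}$ put
\[
\xi=\log\sqrt{\frac{u(z')}{u(z)}},\quad\zeta=\log\sqrt{\frac{v(z')}{v(z)}},\quad
\mu_e=\frac{2\omega_{zz'}}Z\sqrt{u(z)u(z')v(z)v(z')}.
\]
Combining the two orientations of each edge, we find
\[
X_i=\sum_e\mu_e\mathsf x_i,\qquad L_i=\sum_e\mu_e\mathsf l_i,\qquad \frac Y2=\sum_e\mu_e\mathsf y,
\]
where $\mathsf y=-\sinh\xi\sinh\zeta$ and
\begin{align*}
\mathsf x_1&=(\cosh\xi-1)\cosh\zeta,&\mathsf l_1&=\xi\sinh(\xi+\zeta),\\
\mathsf x_2&=(\cosh\zeta-1)\cosh\xi,&\mathsf l_2&=\zeta\sinh(\xi+\zeta).
\end{align*}
These rearrangements are legitimate. The sum $X_i$ has non-negative terms, and the formula for $Y$ is $ZY=-Q(u,v)$ with $u,v\in D(Q)$. Finally, $L_1-X_1+Y/2=Z^{-1}\langle v,\Theta(u)\rangle$ is a convergent sum of non-negative terms, to which $e$ contributes $\mu_e(\mathsf l_1-\mathsf x_1+\mathsf y)$. The same applies to $L_2$.

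It therefore suffices to show that, for all real $\xi,\zeta$,
\[
R:=\sum_{i=1}^2\lambda_i(\mathsf l_i-2\mathsf x_i+\mathsf y)+\sigma_1^2\mathsf x_1+\sigma_2^2\mathsf x_2+\sigma_1\sigma_2\mathsf y\geq0.
\]
The expression $R$ is unchanged by $(\xi,\zeta)\mapsto(-\xi,-\zeta)$, and the statement is symmetric in the two indices.

\emph{Case 1: $\xi\zeta\geq0$.} We may assume $\xi,\zeta\geq0$. Then
\[
\mathsf l_1-2\mathsf x_1+\mathsf y=(\xi\sinh\xi-2\cosh\xi+2)\cosh\zeta+(\xi\cosh\xi-\sinh\xi)\sinh\zeta\geq0,
\]
and likewise for the index $2$. Since $2\cosh\xi\,(\cosh\xi-1)\geq\sinh^2\xi$, we also have $4\mathsf x_1\mathsf x_2\geq\mathsf y^2$. So the quadratic form in $\sigma_1,\sigma_2$ is non-negative, and $R\geq0$.

\emph{Case 2: $\xi\zeta<0$.} We may assume $\xi=c+d$ and $\zeta=-d$ with $c,d\geq0$. Let
\[
D(r)=\cosh(c+r)-\cosh c-r\sinh c.
\]
The Taylor series of $D$ shows that $D(2d)\geq4D(d)$ and $D(d)\geq\cosh d-1$. Moreover,
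\begin{gather*}
\mathsf x_1-\mathsf y=\cosh c-\cosh d,\qquad\mathsf x_2-\mathsf y=-D(d)-d\sinh c,\\
\mathsf y=\tfrac12D(2d)+d\sinh c.
\end{gather*}
Put $\kappa_i=2\lambda_i-\sigma_i^2$ and $\varepsilon=\sigma_1^2+\sigma_1\sigma_2+\sigma_2^2-\lambda_1-\lambda_2\geq0$. Then
\begin{align*}
R&=\lambda_1\mathsf l_1+\lambda_2\mathsf l_2-\kappa_1(\mathsf x_1-\mathsf y)-\kappa_2(\mathsf x_2-\mathsf y)+\varepsilon\mathsf y\\
&=\big[\lambda_1c\sinh c-\kappa_1(\cosh c-1)\big]+(\sigma_1^2+\sigma_1\sigma_2)\,d\sinh c\\
&\qquad+\big[\kappa_1(\cosh d-1)+\kappa_2D(d)+\tfrac\varepsilon2D(2d)\big].
\end{align*}
The first bracket is non-negative because $\kappa_1\leq2\lambda_1$ and $c\sinh c\geq2(\cosh c-1)$. By \eqref{eq:cond},
\[
\kappa_2+2\varepsilon=\sigma_1^2+(\sigma_1+\sigma_2)^2-2\lambda_1\geq0.
\]
Hence the last bracket is at least
\[
(\kappa_1+\kappa_2+2\varepsilon)(\cosh d-1)=(\sigma_1+\sigma_2)^2(\cosh d-1)\geq0.\qedhere
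\]
\end{proof}

We can now derive a family of inequalities. Put $h=1-s\tau$, so that $h=s^2+s\tau+\tau^2$ and $2h=1+s^2+\tau^2$.

\begin{theorem}\label{th:weights}
Let $K\geq0$. Let $A:[0,1]\to[0,1]$ be Lipschitz, put $B=1-A$, and suppose that a.e.
\begin{equation}\label{eq:adm}
\begin{gathered}
\textup{(i)}\ \ \tau A+sB\leq hA',\\
\textup{(ii)}\ \ 2\tau A\leq(1+\tau^2)A',\qquad
\textup{(iii)}\ \ 2sB\leq(1+s^2)A'.
\end{gathered}
\end{equation}
Then
\[
4A(0)X_1(0)+4B(1)X_2(1)\leq(1+K)\Big(Y+\frac n2+\frac{nK}2\Big)-\frac{nK}6.
\]
\end{theorem}

\begin{proof}
Condition (i) implies $A'\geq0$, and it is equivalent to $(hA)'\geq s$. Choose
\[
\alpha=\tau^2A,\quad\beta=s^2B,\quad\lambda_1=\tau A,\quad\lambda_2=sB,\quad\sigma_1=\tau\sqrt{A'},\quad\sigma_2=s\sqrt{A'}.
\]
Then \eqref{eq:adm} is exactly \eqref{eq:cond}, and we have $-\alpha'=2\lambda_1-\sigma_1^2$ and $\beta'=2\lambda_2-\sigma_2^2$.

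Add \eqref{eq:fwd} and \eqref{eq:bwd}. Estimate $-\alpha'X_1+\beta'X_2$ by \eqref{eq:key}, and the terms containing $K$ by \eqref{eq:crude}. The resulting terms in $L_1$ are
\[
A\Big[(1+2K\tau)\tau L_1-\frac2n(\tau L_1)^2\Big]\leq\frac n8A(1+2K\tau)^2,
\]
and those in $L_2$ are at most $\frac n8B(1+2Ks)^2$. With $I=\int_0^1(\alpha+\beta)ds$, we obtain
\begin{align*}
A(0)X_1(0)+B(1)X_2(1)&\leq\Big(\frac12\int_0^1(\tau A+sB+s\tau A')ds+KI\Big)Y\\
&\quad+\frac n8\Big(1+4K\int_0^1(\tau A+sB)ds+4K^2I\Big).
\end{align*}
Now $\tau A+sB+s\tau A'=s+(s\tau A)'$ has integral $1/2$, and $\tau A+sB=\alpha+\beta+s\tau$ has integral $I+1/6$. Therefore
\[
4A(0)X_1(0)+4B(1)X_2(1)\leq(1+4IK)\Big(Y+\frac n2+\frac{nK}2\Big)-\frac{nK}6.
\]
The left side is non-negative, so $Y+\frac n2+\frac{nK}2\geq0$. It remains to check that $I\leq1/4$. Since $h'=s-\tau$, $h(0)=h(1)=1$ and $\log h\leq-s\tau$,
\begin{align*}
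I&=\frac13+\int_0^1(\tau-s)A\,ds=\frac13+\int_0^1(hA)'\log h\,ds\\
&\leq\frac13-\int_0^1s^2\tau\,ds=\frac14.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
First note that (i) implies (iii) wherever $B\leq4A$. Indeed, then $A\geq s\tau B$, and
\[
(1+s^2)hA'\geq(1+s^2)sB+\tau A\geq(1+s^2+\tau^2)sB=2h\,sB.
\]
In the same way, (i) implies (ii) wherever $A\leq4B$.

To prove \eqref{eq:two}, take
\[
A=\frac{1+2s^2}{4h},\qquad B=\frac{1+2\tau^2}{4h}.
\]
Then $A+B=1$, $(hA)'=s$ and $1/3\leq A/B\leq3$. So \eqref{eq:adm} holds, and $4A(0)=4B(1)=1$.

To prove \eqref{eq:main}, let $\varphi=s^2\tau^2/(1+\tau^2)\leq1/16$. Its logarithmic derivative $2/s-2/(\tau+\tau^3)$ is decreasing, so $\varphi$ first increases and then decreases. Let $\psi(s)=\max_{[s,1]}\varphi$. Both $\psi$ and $\psi-\varphi$ are Lipschitz, non-negative and non-increasing. Take
\[
A=\frac{1+s^2-\psi}{2h}\geq\frac{15}{32},\qquad B=1-A=\frac{\tau^2+\psi}{2h}\geq0.
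\]
Then $(hA)'=s-\psi'/2\geq s$, which is (i). Condition (iii) follows because $B\leq4A$. From $(1+\tau^2)(1+s^2-\varphi)=2h$ we get
\[
(1+\tau^2)A=1-\frac{\psi-\varphi}{1+s^2/(1+\tau^2)}.
\]
This is non-decreasing in $s$, which is (ii). Since $4A(0)\geq15/8$, Theorem \ref{th:weights} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:family}]
Take $\alpha=\tau^{2b}$ in \eqref{eq:fwd}. Then $\gamma:=2K\alpha-\alpha'=2\tau^{2b-1}(b+K\tau)$ is non-negative. By \eqref{eq:crude},
\begin{align*}
X_1(0)&\leq\frac Y2\int_0^1\gamma\,ds+\frac n8\int_0^1\frac{\gamma^2}\alpha\,ds\\
&=\frac Y2\Big(1+\frac{2K}{2b+1}\Big)+\frac n2\Big(\frac{b^2}{2b-1}+\frac{K^2}{2b+1}+K\Big).\qedhere
\end{align*}
\end{proof}

We turn to the applications. The first uses chaining along a path, as in \cite{BHLLMY15}; for the one-edge estimate compare \cite{DLZ26}.

\begin{proof}[Proof of Corollary \ref{cor:harnack}]
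By monotone convergence we may assume $f\in C_0(V)$. By \eqref{eq:zero}, $w=t^{n/2}P_tf$ satisfies $\partial_t\log w\geq\frac{15}8\Gamma(\sqrt w)/w\geq0$.

Let $x\sim z$ and $t_1<t_2$. The function $\rho(t)=\log\big(w(t_1,x)/w(t,z)\big)$ is non-increasing. If $\rho(t_2)>0$, then on $[t_1,t_2]$ we have $\sqrt{w(t,x)/w(t,z)}-1\geq\rho/2>0$, and so $-\rho'\geq\frac{15}{64}q_{zx}\rho^2$. Integrating $(1/\rho)'$ gives
\[
\log\frac{w(t_1,x)}{w(t_2,z)}\leq\frac{64\,m(z)}{15\,\omega_{xz}(t_2-t_1)}.
\]
This is trivial if $\rho(t_2)\leq0$. For general $x,z$, sum the estimate along a path, dividing $[t,s]$ in proportion to the lengths $\sqrt{m(x_i)/\omega_{x_{i-1}x_i}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cheng}]
By \eqref{eq:grad}, $\Gamma(\sqrt{P_t\eta_k^2})\leq e^{2Kt}/k$. Hence $P_t1$ is constant in space, and the heat equation gives $P_t1=1$.

Let $u=p_t(\cdot,y)$ and $J(t)=\|\Gamma(\sqrt u)\|_1$. Then $\|u\|_1=1$ and $\langle1,\Delta u\rangle=0$. Testing $\lambda^*$ with $\sqrt{u+\epsilon}-\sqrt\epsilon\in D(Q)$ and letting $\epsilon\to0$ shows that $J\geq\lambda^*$. Whenever $S(u)\in\ell^1_m$, summing \eqref{eq:log} gives
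\[
-\langle u,\Delta\log\sqrt u\rangle=J+\|\Theta(u)\|_1=\frac12\sum_{\{z,z'\}\in E}\omega_{zz'}(u(z')-u(z))\log\frac{u(z')}{u(z)}\geq2J.
\]
By the Cauchy-Schwarz inequality, $\|S(u)\|_1\geq8J^2/n\geq8\lambda^*J/n$. Summing \eqref{eq:grad} against $m$, we see that $\tilde J=e^{-2Kt}J$ satisfies
\[
\tilde J(t_2)+\frac{8\lambda^*}n\int_{t_1}^{t_2}\tilde J\,dt\leq\tilde J(t_1),\qquad0\leq t_1<t_2.
\]
Thus $\lambda^*\leq J(t)\leq J(0)e^{(2K-8\lambda^*/n)t}$ for all $t$, which forces $\lambda^*\leq nK/4$.
\end{proof}

\section{Optimality of the constant}
\begin{proof}[Proof of Theorem \ref{th:sharp}]
We discretize a Bessel operator. Choose $a>1$ with $c<a+\frac12$ and $2a+2<n$. For a large integer $N$, let $V=\{N,N+1,\dots\}$ be a path with rates $q_j^\pm=q_{j,j\pm1}$ given by
\[
q_j^+=1+\frac aj\quad(j\geq N),\qquad q_j^-=1-\frac aj\quad(j>N),\qquad q_N^-=0.
\]
The weights are defined by $m(N)=1$ and $\omega_{j,j+1}=m(j)q_j^+=m(j+1)q_{j+1}^-$. The Laplacian is bounded and $m\geq1$. Since $m(j+1)/m(j)=1+2a/j+O(j^{-2})$, both $m(j)$ and $\omega_{j,j+1}$ are comparable to $j^{2a}$.

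\emph{Step 1: $CDE'(n,0)$ holds for large $N$.} On any graph, if $f>0$ is normalized by $f(x)=1$, the definition gives
\begin{align*}
4\widetilde\Gamma_2(f)(x)&=\sum_{y\sim x}\sum_{z\sim y}q_{xy}q_{yz}\Big[\frac{(f_z-f_y^2)^2}{f_y}-f_y(f_y-1)^2\Big]\\
&\quad+\sum_{y,y'\sim x}q_{xy}q_{xy'}(f_y-1)(f_{y'}^2-f_y).
\end{align*}
Take $x=j$, $r=f(j+1)$ and $l=f(j-1)$. Dropping the terms $(f_z-f_y^2)^2/f_y$ with $z=j\pm2$ leaves
\begin{equation}\label{eq:path}
\begin{aligned}
4\widetilde\Gamma_2(f)(j)&\geq q_j^+q_j^-(1-rl)^2(r^{-1}+l^{-1})\\
&\quad+q_j^+(r-1)^2\big[(q_j^+-q_{j+1}^+)r+(q_{j+1}^--q_j^-)(2+r^{-1})\big]\\
&\quad+q_j^-(l-1)^2\big[(q_j^--q_{j-1}^-)l+(q_{j-1}^+-q_j^+)(2+l^{-1})\big].
\end{aligned}
\end{equation}
At $j=N$ only the second line is present. It is at least $q_N^+q_{N+1}^-(\log r)^2$, while $\Delta\log f(N)=q_N^+\log r$. So the condition holds at $N$ when $N$ is large.

Let $j>N$. The four differences of rates in \eqref{eq:path} are at least $a/(j(j+1))$. Write $\delta=a/j$, $r=e^{z+g}$, $l=e^{z-g}$, and
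\[
\chi(z)=e^z\sinh^2z=\tfrac14(e^{3z}-2e^z+e^{-z}).
\]
Then $\Delta\log f(j)=2(z+\delta g)$, and \eqref{eq:path} gives
\[
\widetilde\Gamma_2(f)(j)\geq\kappa_N\Big[2\chi(z)\cosh g+\frac{\delta^2}a\big(\chi(z+g)+\chi(z-g)\big)\Big],
\]
where $\kappa_N=(N-a)/(N+1)\to1$. We have $\chi''>0$ and $\chi''(0)=2$. From $\cosh3g-1\geq9(\cosh g-1)$ it follows that
\[
\chi(z+g)+\chi(z-g)\geq2\chi''(z)(\cosh g-1)\geq\chi''(z)g^2.
\]
Fix $\kappa$ with $(2a+2)/n<\kappa<1$. Choose $z_0>0$ such that $\chi(z)\geq\kappa z^2$ and $\chi''(z)\geq2\kappa$ for $|z|\leq z_0$. For such $z$,
\[
\widetilde\Gamma_2(f)(j)\geq2\kappa\kappa_N\Big(z^2+\frac{\delta^2g^2}a\Big)\geq\frac{\kappa\kappa_N}{2a+2}(\Delta\log f(j))^2.
\]
For $|z|\geq z_0$ we use $\chi(z)\geq z^2/4$, which follows from $|\sinh z|\geq|z|\cosh(z/2)$. We also use $(z+\delta g)^2\leq z^2(1+2\delta^2/z_0^2)\cosh g$. Together they give
\[
\widetilde\Gamma_2(f)(j)\geq\frac{\kappa_N}{8(1+2\delta^2/z_0^2)}(\Delta\log f(j))^2.
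\]
Since $n>8$ and $\delta\leq a/N$, both constants exceed $1/n$ for large $N$.

\emph{Step 2: decay of the heat kernel.} Put $d=2a+1>2$. For $f\in C_0(V)$,
\[
f(j)^2\leq Q(f)\sum_{i\geq j}\omega_{i,i+1}^{-1}\leq Cj^{2-d}Q(f).
\]
Splitting the sum $\|f\|_2^2$ at an arbitrary $R>0$ gives
\[
\|f\|_2^2\leq CR^2Q(f)+CR^{1-d/2}Q(f)^{1/2}\|f\|_1.
\]
The choice $R^{1+d/2}=\|f\|_1Q(f)^{-1/2}$ yields $\|f\|_2^{2+4/d}\leq CQ(f)\|f\|_1^{4/d}$. By Nash's theorem \cite[Theorem 2.1]{CKS87}, this inequality implies $p_t(x,x)\leq Ct^{-d/2}$ for all $t>0$. Hence
\[
\liminf_{t\to\infty}t\,\partial_t\log p_t(x,x)\leq-\frac d2<-c.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL06} D. Bakry, M. Ledoux, A logarithmic Sobolev form of the Li-Yau parabolic inequality, Rev. Mat. Iberoam. 22 (2006), 683--702.
\bibitem{BG11} F. Baudoin, N. Garofalo, Perelman's entropy and doubling property on Riemannian manifolds, J. Geom. Anal. 21 (2011), 1119--1131.
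\bibitem{BHLLMY15} F. Bauer, P. Horn, Y. Lin, G. Lippner, D. Mangoubi, S.-T. Yau, Li-Yau inequality on graphs, J. Differential Geom. 99 (2015), 359--405.
\bibitem{CKS87} E. Carlen, S. Kusuoka, D. Stroock, Upper bounds for symmetric Markov transition functions, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987), 245--287.
\bibitem{CCG20} G. Clerc, G. Conforti, I. Gentil, On the variational interpretation of local logarithmic Sobolev inequalities, arXiv:2011.05207.
\bibitem{C19} G. Conforti, A second order equation for Schr\"odinger bridges with applications to the hot gas experiment and entropic transportation cost, Probab. Theory Related Fields 174 (2019), 1--47.
\bibitem{DKZ21} D. Dier, M. Kassmann, R. Zacher, Discrete versions of the Li-Yau gradient estimate, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 691--744.
\bibitem{DLZ26} Y. Ding, S. Liu, C. Zhou, Wang's log-Harnack inequality for Markov chains and its applications, arXiv:2611.02010.
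\bibitem{GLLY19} C. Gong, Y. Lin, S. Liu, S.-T. Yau, Li-Yau inequality for unbounded Laplacian on graphs, Adv. Math. 357 (2019), 106822; arXiv:1801.06021.
\bibitem{HLLY19} P. Horn, Y. Lin, S. Liu, S.-T. Yau, Volume doubling, Poincar\'e inequality and Gaussian heat kernel estimate for non-negatively curved graphs, J. Reine Angew. Math. 757 (2019), 89--130.
\bibitem{KL12} M. Keller, D. Lenz, Dirichlet forms and stochastic completeness of graphs and subgraphs, J. Reine Angew. Math. 666 (2012), 189--223.
\bibitem{L17} C. L\'eonard, On the convexity of the entropy along entropic interpolations, in: Measure Theory in Non-Smooth Spaces, De Gruyter, 2017.
\bibitem{LY86} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986), 153--201.
\bibitem{LL25} Y. Lin, S. Liu, Gradient estimates for unbounded Laplacians with ellipticity condition on graphs, J. Math. Anal. Appl. 543 (2025), 128996.
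\bibitem{M18} F. M\"unch, Li-Yau inequality on finite graphs via non-linear curvature dimension conditions, J. Math. Pures Appl. 120 (2018), 130--164.
\bibitem{M19} F. M\"unch, Li-Yau inequality under $CD(0,n)$ on graphs, arXiv:1909.10242.
\bibitem{RP25} E. Russ, H. Pajot, Infinite graphs satisfying the Bakry-\'Emery curvature condition $CD(0,n)$: the modified heat equation and applications to geometric analysis, arXiv:2507.19235.
\bibitem{WZ23} F. Weber, R. Zacher, Li-Yau inequalities for general non-local diffusion equations via reduction to the heat kernel, Math. Ann. 385 (2023), 393--419.
\bibitem{Z26} Q. Zhang, Gradient estimates and volume doubling for locally finite weighted graphs with $CD\psi(n,-K)$ condition, arXiv:2608.30409.
\end{thebibliography}

\end{document}
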